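\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{Nilpotent quotients of random $3$-manifolds of fixed Heegaard genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

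\begin{document}

\begin{abstract}
The Dunfield--Thurston random $3$-manifold of genus $g$ is obtained by gluing two handlebodies along a long random mapping class. For fixed $g$ the distribution of its first homology is known, while the distribution of the pro-$p$ completion of its fundamental group was known only in the limit $g\to\infty$. For every genus $g\geq 2$ and every prime $p$, we give an exact formula for this distribution on pro-$p$ groups with fewer than $g$ generators. These groups carry all but $\prod_{j=1}^g(p^j+1)^{-1}$ of the mass. The formula shows that, given its number of generators, such a pro-$p$ completion has a law that does not depend on the genus. We deduce that the pro-nilpotent completion converges to its large genus limit in total variation, at the sharp rate $2^{-g}$. We also deduce that the pro-$p$ completion of any closed oriented $3$-manifold with mod $p$ first Betti number $d\geq 1$ is a limit of those of hyperbolic manifolds of Heegaard genus $d+1$.
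\end{abstract}

\maketitle

\section{Introduction}

Every closed oriented $3$-manifold is the union of two handlebodies of some genus $g$. Dunfield and Thurston \cite{DT} turned this into a model of a random $3$-manifold $M$. One fixes $g\geq 2$ and a finite symmetric generating set of the mapping class group containing the identity, glues by a uniform random word in these generators, and lets the length of the word tend to infinity. We write $\P_g$ and $\E_g$ for the limiting probabilities and expectations. The problem studied in \cite{DT} is to find the distribution of the finite quotients of $\pi_1(M)$.

For abelian quotients this was solved in \cite{DT}. For general finite quotients, Sawin and Wood \cite{SW3} solved it after taking a second limit $g\to\infty$. The goal of this paper is to treat nilpotent quotients, of arbitrary order and class, without the second limit.

We begin with a form of our main theorem that needs almost no notation. Let $G_p$ be the pro-$p$ completion of $\pi_1(M)$. Its minimal number of generators is $d(G_p)=\dim H_1(M,\F_p)\leq g$.

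\begin{theorem}\label{T:intro}
Let $p$ be a prime and $d\geq 0$. The law of $G_p$ under $\P_g$, conditioned on $\dim H_1(M,\F_p)=d$, is the same for all $g>d$.
\end{theorem}

The one event that is not covered, $\dim H_1(M,\F_p)=g$, says that a uniform random Lagrangian in $\F_p^{2g}$ equals a given one. It has probability $\prod_{j=1}^g(p^j+1)^{-1}$, which is $1/75735$ for $p=2$ and $g=5$.

\subsection{Main result}

For a finitely generated pro-$p$ group $G$, let $P_1(G)=G$ and $P_{c+1}(G)=P_c(G)^p[P_c(G),G]$. We say $G$ has \emph{$p$-class at most $c$} if $P_{c+1}(G)=1$. The group $G_p$ is determined by the finite groups $G_{p,c}=G_p/P_{c+1}(G_p)$ for $c\geq 1$, and we use the $\sigma$-algebra generated by the events $G_{p,c}\simeq Q$.

For a finite group $Q$ we put
$$\kappa(Q)=|[Q,Q]|\,|H_2(Q,\Z)|.$$
Let $Q$ be a finite $p$-group of $p$-class at most $c$. Let $U_c(Q)\subset H^2(Q,\F_p)$ be the subspace of classes whose central extension also has $p$-class at most $c$. We call $\tau\in H_3(Q,\Z)$ \emph{$c$-nondegenerate} if the map $U_c(Q)\to H_1(Q,\F_p)$, $\alpha\mapsto\alpha\cap\tau$, is injective. We define
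$$
w_c(Q)=\frac{\kappa(Q)}{|\Aut(Q)|}\cdot\frac{\#\{\tau\in H_3(Q,\Z)\ \text{$c$-nondegenerate}\}}{|H_3(Q,\Z)|}.
$$
This is the weight that appears in the large genus limit in \cite{SW3}. The genus enters our formulas only through the numbers
$$
a_{p,g}(d)=\prod_{j=g-d+1}^{g}\frac{p^j-1}{p^j+1},\qquad
b_{p,g}(d)=\frac{\prod_{j=g-d+1}^{g}(1-p^{-j})}{\prod_{j=1}^g(1+p^{-j})}\qquad(0\leq d\leq g).
$$

\begin{theorem}\label{T:main}
Let $g\geq 2$ and let $S$ be a finite set of primes. For each $p\in S$, let $Q_p$ be a finite $p$-group with $d(Q_p)<g$.
\begin{enumerate}
\item[(Moments):] We have
$$\E_g\Bigl|\Sur\Bigl(\pi_1(M),\prod_{p\in S}Q_p\Bigr)\Bigr|=\prod_{p\in S}\kappa(Q_p)\,a_{p,g}(d(Q_p)).$$
\item[(Distribution):] If $c\geq 1$ and each $Q_p$ has $p$-class at most $c$, then
$$\P_g\bigl(G_{p,c}\simeq Q_p\text{ for all }p\in S\bigr)=\prod_{p\in S}w_c(Q_p)\,b_{p,g}(d(Q_p)).$$
\end{enumerate}
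\end{theorem}

\subsection{Consequences of the main result}

Let $\mu_g$ be the law of the pro-nilpotent completion $\prod_pG_p$. By \cite[Theorem 1.2]{SW3}, the $\mu_g$ converge weakly to a measure $\mu_\infty$. This concerns one event at a time, each involving finitely many finite groups. Since Theorem~\ref{T:main} has no restriction on $c$ or $S$, we obtain a bound for all events at once.

\begin{corollary}\label{C:TV}
For all $g\geq 2$, with the supremum taken over all measurable sets,
$$0.4\cdot 2^{-g}\leq\sup_A|\mu_g(A)-\mu_\infty(A)|\leq 4\cdot 2^{-g}.$$
\end{corollary}

Positive probabilities give existence results. Here they come with control of the genus.

\begin{corollary}\label{C:genus}
Let $N$ be a closed connected oriented $3$-manifold, $S$ a finite set of primes, and $c\geq 1$. Let $g\geq 2$ satisfy $g>\dim H_1(N,\F_p)$ for all $p\in S$. Then there is a closed hyperbolic $3$-manifold $M$ of Heegaard genus $g$ with $G_{p,c}(M)\simeq G_{p,c}(N)$ for all $p\in S$.
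\end{corollary}

\begin{remark}
We do not determine the law of $G_p$ on the event $d(G_p)=g$. The hypothesis $d(Q_p)<g$ cannot simply be removed from Theorem~\ref{T:main}: we show in Proposition~\ref{P:genus2} that both formulas fail for some groups with $d(Q_p)=g=2$. We do not know whether they hold when $d(Q_p)=g\geq 3$.
\end{remark}

\subsection{Motivation from topology and prior work}

The geometry of random Heegaard splittings is usually studied in fixed genus. For example, $M$ is hyperbolic and has Heegaard genus exactly $g$ with probability tending to $1$ \cite{Maher,LMW}. In fixed genus, the distribution of $H_1(M)$ is found in \cite[Section 8]{DT}. That computation rests on the surjection from the mapping class group to $\Sp_{2g}(\Z)$. The same method does not apply to deeper nilpotent quotients of the surface group. By Morita's work on the cokernels of the Johnson homomorphisms \cite{Morita}, the mapping class group has infinite index in their automorphism groups.

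Dunfield and Thurston showed that $\E_g|\Sur(\pi_1(M),Q)|\to\kappa(Q)$ as $g\to\infty$ for every finite group $Q$ \cite[Theorem 6.21]{DT}. Sawin and Wood \cite{SW3} refined these moments and built the limiting distribution from them, and Liu \cite{Liu} gave a random pro-$p$ group with the same limiting moments. The topological input to \cite{DT,SW3} is that the mapping class group orbits of surjections from a surface group to $Q$ are classified by $H_2(Q,\Z)$ once $g$ is large in terms of $Q$ (\cite{Livingston}, \cite[Theorem 6.23]{DT}). For abelian groups this holds in every genus \cite{Edmonds}. To study $G_p$ in a single genus, one needs such a statement for infinitely many non-abelian groups simultaneously.

The closest earlier result in that direction is due to Levine \cite[Theorem 1]{LevineLag}. He showed that his Lagrangian version of the $k$th Johnson homomorphism is surjective up to $2$-torsion when $g>k$. Our Proposition~\ref{P:step} is an integral statement of this kind in which one spare handle suffices for all $k$. We use the embedding of framed pure braids into the mapping class group, due to Oda and used in \cite{LevineLag}, and Levine's generators for the target of these homomorphisms \cite{LevineAdd}. Kuno and Massuyeau \cite{KM} realized those generators by generalized Dehn twists, which in general are not mapping classes. The spare handle lets us use mapping classes in their place.

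\subsection{Strategy of proof}

Call a surjection from the surface group to $Q$ \emph{null} if it sends the fundamental class to $0\in H_2(Q,\Z)$. Surjections that extend over a handlebody are null. If the null surjections form a single orbit, then the $Q$-moment is found by counting them.

To prove that they form a single orbit, we lift a null surjection to a free nilpotent group of rank $g-1$, and put it in standard form one step of the lower central series at a time. At step $k$ the obstruction lies in the kernel of the bracket $L_1\otimes L_k\to L_{k+1}$ of a free Lie ring. The last handle maps trivially, so we can use it for temporary storage. We slide it until its two curves carry elements $u$ and $w$, and then remove $u$ first and $w$ second. The handle is trivial again, but the obstruction has changed by a symmetric expression in $u$ and $w$. These expressions, with one variant, generate the kernel.

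We pass from moments to probabilities by M\"obius inversion, following Sawin and Wood (\cite[Lemma 4.1]{SWmom}, \cite[Sections 5 and 7]{SW3}). Even for $d(Q)<g$, this requires moments of groups with $g$ generators. However, all of those groups have a direct factor $\Z/p$, and the spare handle takes care of that factor as well.

\subsection{Organization of the paper}

Section~\ref{S:prelim} collects facts about surfaces and free Lie rings. In Section~\ref{S:orbit} we prove the transitivity theorem, and in Section~\ref{S:moments} we calculate the moments. In Section~\ref{S:proof} we prove Theorems~\ref{T:main} and \ref{T:intro}. Section~\ref{S:ex} contains the proofs of the corollaries, an example, and the failure of the formulas in genus $2$.

\subsection{Further notation and conventions}

We write $[u,v]=uvu^{-1}v^{-1}$, and $\gamma_k(G)$ for the lower central series, with $\gamma_1(G)=G$. We write $\Phi(G)$ for the Frattini subgroup and $d(G)$ for the minimal number of generators. Subgroups of pro-$p$ groups are closed. Homology has coefficients in $\Z$ unless stated otherwise. Throughout, $g\geq 2$ and $n=g-1$.

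\section{Preliminaries on surfaces and free Lie rings}\label{S:prelim}

\subsection{The mapping class group}

Let $\pi$ be the free group on $x_1,y_1,\dots,x_g,y_g$, and let
$$W=x_1\cdots x_g\,(y_gx_g^{-1}y_g^{-1})\cdots(y_1x_1^{-1}y_1^{-1}).$$
Conjugating $x_i,y_i$ by $x_1\cdots x_{i-1}$ gives a basis $x_i',y_i'$ of $\pi$ with $W=[x_g',y_g']\cdots[x_1',y_1']$. So $\pi$ is the fundamental group of a genus $g$ surface with boundary word $W$. Killing $W$ gives the group of the closed surface $\Sigma$. Killing all the $y_i$ gives the group of a handlebody, which we identify with the free group $E=\langle x_1,\dots,x_g\rangle$.

Let $\Gamma$ be the group of automorphisms of $\pi$ fixing $W$. It is the mapping class group of the surface with boundary, and it surjects onto that of $\Sigma$. It acts on homomorphisms out of $\pi$ by precomposition. We use the following known results.
\begin{enumerate}
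\item[(F1)] The group $\Gamma$ surjects onto $\Sp_{2g}(\Z)$, and onto $\Sp_{2g}(\Z/m)$ for all $m$ \cite[Chapter 6]{FM}.
\item[(F2)] Every automorphism of $E$ is induced by an element of $\Gamma$ preserving the kernel of $\pi\to E$ \cite{Griffiths}.
\item[(F3)] For distinct $i,j,l$, some element of $\Gamma$ acts on $\pi/\gamma_3(\pi)$ by $y_i\mapsto y_i[x_j,x_l]$, $y_j\mapsto y_j[x_l,x_i]$, $y_l\mapsto y_l[x_i,x_j]$, fixing the other generators. This is a case of the surjectivity of the Johnson homomorphism onto $\wedge^3H_1(\Sigma)$ \cite{Johnson}.
\item[(F4)] If $Q$ is a finite solvable group and $g>d(Q)$, then $\Aut(E)$ is transitive on $\Sur(E,Q)$ \cite{Dunwoody}.
\end{enumerate}
The letters $x_g,y_g$ occur in $W$ only in the subword $[x_g,y_g]$. Hence $\Gamma$ contains the automorphisms
$$\rho\colon(x_g,y_g)\mapsto(x_gy_gx_g^{-1},x_g^{-1}),\qquad\theta\colon(x_g,y_g)\mapsto(x_g,y_gx_g^{-1}),$$
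which fix the other generators.

For a finite group $Q$, let $\cN(Q)$ be the set of surjections $\phi\colon\pi\to Q$ with $\phi(W)=1$ and $\phi_*[\Sigma]=0\in H_2(Q)$. This set is stable under $\Gamma$. If $Q=F/R$ with $F$ free and $\psi\colon\pi\to F$ lifts a surjection $\phi$, then Hopf's formula $H_2(Q)=(R\cap[F,F])/[R,F]$ gives
\begin{equation}\label{E:Hopf}
\phi\in\cN(Q)\iff\psi(W)\in[R,F],\qquad\text{and}\qquad\kappa(Q)=\bigl|[F,F]/[R,F]\bigr|.
\end{equation}
The same holds for a $p$-group $Q$ and a free pro-$p$ group $F$. For $\phi\in\cN(Q)$, the subspace $\phi^*H^1(Q,\F_p)$ of $H^1(\Sigma,\F_p)$ is isotropic for the cup product.

Let $\cH(Q)\subset\cN(Q)$ be the set of surjections that kill all the $y_i$. The manifold glued by $\sigma\in\Gamma$ has fundamental group $\pi/\langle\langle y_i,\sigma(y_i)\rangle\rangle$. Its surjections to $Q$ are the $\phi\in\cH(Q)$ with $\phi\sigma\in\cH(Q)$. The random walk equidistributes in every finite quotient of the mapping class group, so $\P_g$, $\E_g$ and $\mu_g$ are obtained by taking $\sigma$ Haar random in the profinite completion of $\Gamma$. Then $\phi\sigma$ is uniform in the orbit of $\phi$, and so, as in \cite[Section 6]{DT},
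\begin{equation}\label{E:orbits}
\E_g|\Sur(\pi_1(M),Q)|=\sum_{O}\frac{|O\cap\cH(Q)|^2}{|O|},
\end{equation}
where $O$ runs over the $\Gamma$-orbits in $\cN(Q)$.

\subsection{The kernel of the bracket}

Let $L=\bigoplus_{k\geq1}L_k$ be the free Lie ring on $t_1,\dots,t_n$, viewed inside the free associative ring on the same letters. The associative ring acts on $L$, with $t_i$ acting by $u\mapsto[t_i,u]$. For $w\in L$, write $w=\sum_it_i\,\partial_iw$ in the associative ring, and define
$$w\star u=\sum_{i=1}^nt_i\otimes(\partial_iw)u\in L_1\otimes L,\qquad\langle u,w\rangle=u\star w+w\star u.$$
The bracket $L_1\otimes L\to L$ sends $w\star u$ to $[w,u]$. Since $\partial_i(vw)=(\partial_iv)w$, we have
\begin{equation}\label{E:star}
[v,w]\star u=v\star[w,u]-w\star[v,u],\qquad\text{and hence}\qquad\langle[u,v],w\rangle=\langle u,[v,w]\rangle.
\end{equation}
Let $D_k$ be the kernel of the bracket $L_1\otimes L_k\to L_{k+1}$. The next lemma is essentially in \cite{LevineAdd}, and we include a short proof.

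\begin{lemma}\label{L:D}
The group $D_2$ is generated by the elements $t_i\otimes[t_j,t_l]+t_j\otimes[t_l,t_i]+t_l\otimes[t_i,t_j]$ with $i,j,l$ distinct. For $k\geq3$, the group $D_k$ is generated by the $\langle u,w\rangle$ with $u\in L_a$, $w\in L_b$, $a,b\geq 2$ and $a+b=k+1$, together with the $u\star u$ with $u\in L_a$ and $2a=k+1$.
\end{lemma}

\begin{proof}
Let $B$ be the quotient of $L_1\otimes L$ by all $\langle u,w\rangle$ and $u\star u$ with $u,w$ homogeneous. Let $z\mapsto\bar z$ be the map $L_1\oplus B\to L$ given by the identity on $L_1$ and the bracket on $B$. The operation $\{z,z'\}=\bar z\star\bar z'$ on $L_1\oplus B$ is alternating, and it satisfies the Jacobi identity by \eqref{E:star}. So $L_1\oplus B$ is a Lie ring and $z\mapsto\bar z$ is a homomorphism. Since $L$ is free, this homomorphism has a section $s$ that is the identity on $L_1$. The section is surjective, because $t_i\otimes u=\{t_i,s(u)\}=s([t_i,u])$. Hence $B\to L$ is injective. That is, $D_k$ is generated by the $\langle u,w\rangle$ and $u\star u$ of total degree $k+1$.

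For $k=2$ these are spanned by the $\langle t_i,[t_j,t_l]\rangle$. These are the stated elements, and they vanish when two indices agree. For $k\geq3$, the identity $\langle t_i,[t_j,w]\rangle=\langle[t_i,t_j],w\rangle$ removes the generators with an argument of degree $1$.
\end{proof}

\section{Orbits of null surjections}\label{S:orbit}

In this section we prove the following theorem.

\begin{theorem}\label{T:orbit}
If $Q$ is a finite nilpotent group and $g>d(Q)$, then $\Gamma$ is transitive on $\cN(Q)$.
\end{theorem}

Let $F$ be the free group on $t_1,\dots,t_n$. We write $\gamma_k=\gamma_k(F)$ and identify $\gamma_k/\gamma_{k+1}$ with $L_k$. We also identify $F$ with $\langle x_1,\dots,x_n\rangle\subset E$. Let $\psi_0\colon\pi\to F$ send $x_i$ to $t_i$ for $i\leq n$, and send $x_g$ and all the $y_i$ to $1$. We first compute the effect of sliding the last handle along a word $w$.

\begin{lemma}\label{L:slide}
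Let $a,b\geq2$, let $m=a+b-1$, and let $w\in\gamma_b$ have class $\bar w\in L_b$. There is a $\beta\in\Gamma$ with the following property. Suppose that $\psi\colon\pi\to F$ satisfies $\psi(x_i)\equiv t_i\bmod\gamma_2$ for $i\leq n$, and that $\psi(x_g)\in\gamma_a$ has class $u\in L_a$. Then
\begin{align*}
\psi\beta(x_i)&\equiv\psi(x_i)&&\bmod\gamma_{m+1}\quad(i\leq g),\\
\psi\beta(y_i)&\equiv\psi(y_i)\cdot(\partial_i\bar w)u&&\bmod\gamma_{m+1}\quad(i\leq n),\\
\psi\beta(y_g)&\equiv\psi(y_g)\psi(w)&&\bmod\gamma_m.
\end{align*}
\end{lemma}

\begin{proof}
Consider tuples $(\lambda_1,\dots,\lambda_g)\in E^g$ for which $x_i\mapsto\lambda_ix_i\lambda_i^{-1}$ is an automorphism of $E$ fixing $x_1\cdots x_g$. Each such tuple gives an automorphism
$$\beta\colon x_i\mapsto\lambda_ix_i\lambda_i^{-1},\qquad y_i\mapsto y_i\lambda_i^{-1}$$
of $\pi$. It fixes each $y_ix_i^{-1}y_i^{-1}$, so it lies in $\Gamma$. These automorphisms form a group $\cB$, and $\lambda_i(\beta\beta')=\beta(\lambda_i(\beta'))\lambda_i(\beta)$. Thus $\beta\mapsto(\lambda_i(\beta)^{-1},\beta)$ is a homomorphism $\cB\to E\rtimes\cB$. Since $\cB$ acts trivially on the abelianization of $E$, we have $\gamma_b(E\rtimes\cB)=\gamma_b(E)\rtimes\gamma_b(\cB)$ \cite[Theorem 3.1]{FR}. So $\beta\in\gamma_b(\cB)$ implies $\lambda_i(\beta)\in\gamma_b(E)$ for all $i$.

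Let $K$ be the normal closure of $x_g$ in $E$, so $E/K=F$. Let $\cB_0\subset\cB$ be the subgroup where $\lambda_i\in K$ for all $i\leq n$. It acts trivially on $E/K$, so $\beta\mapsto\lambda_g(\beta)^{-1}K$ is a homomorphism $\cB_0\to F$. We claim that it is surjective. Given $j\leq n$, put $z=x_j\cdots x_n$, and take $\lambda_i=1$ for $i<j$, $\lambda_i=zx_gz^{-1}$ for $j\leq i\leq n$, and $\lambda_g=zx_g$. On $E$ this is conjugation of $\langle x_j,\dots,x_n\rangle$ by $z^{-1}$ followed by conjugation of $\langle x_j,\dots,x_g\rangle$ by $zx_g$. Both maps fix $x_1\cdots x_g$, so we obtain an element of $\cB_0$ with image $z^{-1}$. These images generate $F$, which proves the claim.

We may therefore choose $\beta\in\gamma_b(\cB_0)$ with image $w$. Then $\lambda_1,\dots,\lambda_n$ and $w^{-1}\lambda_g^{-1}$ lie in $K\cap\gamma_b(E)$. Let $\bar\lambda_i$ be the class of $\lambda_i$ in degree $b$ of the free Lie ring on $x_1,\dots,x_g$. Since $\beta$ fixes $x_1\cdots x_g$, we have $\sum_{i\leq g}[\bar\lambda_i,x_i]=0$. For $i\leq n$, the part of $\bar\lambda_i$ that is linear in $x_g$ has the form $A_ix_g$, for a unique associative polynomial $A_i$ in $x_1,\dots,x_n$ acting by brackets. The part of the relation that is linear in $x_g$ gives $\sum_{i\leq n}x_iA_i=-\bar w$. Hence $A_i=-\partial_i\bar w$.

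Now use the Magnus expansions $x_i\mapsto1+X_i$ and $t_i\mapsto1+T_i$, which detect the lower central series \cite[Chapter 5]{MKS}. If $\lambda\in K\cap\gamma_b(E)$, then every monomial of $\lambda-1$ has length at least $b$ and contains $X_g$. Under $\psi$, the letter $X_g$ goes to $u$ plus terms of degree greater than $a$, and $X_i$ goes to $T_i$ plus higher terms for $i\leq n$. So $\psi(\lambda)\in\gamma_m$. Because $a\geq2$, only the monomials of length $b$ containing $X_g$ exactly once contribute in degree $m$. Thus $\psi(\lambda_i^{-1})$ has class $(\partial_i\bar w)u\in L_m$ for $i\leq n$, and $\psi(\lambda_g^{-1})\equiv\psi(w)\bmod\gamma_m$. This gives all the congruences except the one for $x_g$, which follows from $[\gamma_b,\gamma_a]\subset\gamma_{m+1}$.
\end{proof}

The next proposition is the inductive step.

\begin{proposition}\label{P:step}
Let $k\geq2$, and let $\psi\colon\pi\to F$ satisfy $\psi\equiv\psi_0\bmod\gamma_k$ and $\psi(W)\in\gamma_{k+2}$. Then $\psi\sigma\equiv\psi_0\bmod\gamma_{k+1}$ for some $\sigma\in\Gamma$.
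\end{proposition}

\begin{proof}
We work with homomorphisms $\psi'$ that agree with $\psi_0$ modulo $\gamma_k$ on $x_i,y_i$ for $i\leq n$. To such a $\psi'$ we attach its \emph{handle} $(\psi'(x_g),\psi'(y_g))\in(F/\gamma_k)^2$ and its \emph{defect}
$$\delta(\psi')=\sum_{i\leq n}t_i\otimes\psi'(y_i)\in L_1\otimes L_k.$$
The given $\psi$ has handle $(1,1)$. Modulo $\gamma_{k+2}$, the elements $[\psi(x_i),\psi(y_i)]$ are central, the last one is trivial, and their product is $\psi(W)$. Therefore $\delta(\psi)\in D_k$.

We claim that, starting from handle $(1,1)$, we can add any element of $D_k$ to the defect and return to handle $(1,1)$. For $k=2$ this follows from (F3) and Lemma~\ref{L:D}.

Let $k\geq3$, and let $a,b\geq2$ with $a+b=k+1$. Take $u\in\gamma_a$ and $w\in\gamma_b$, with classes $\bar u\in L_a$ and $\bar w\in L_b$. Note that $a,b<k$, and that $u$ and $w$ commute modulo $\gamma_{k+1}$. By Lemma~\ref{L:slide}, there is a move $\beta_w$ that changes a handle $(u,v)$ to $(u,vw)$ and adds $\bar w\star\bar u$ to the defect. In particular, it does not change the defect when the first entry of the handle is $1$. The same holds with $a$ and $b$ exchanged. The moves $\rho$ and $\theta$ do not change the defect. So the sequence
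$$(1,1)\xrightarrow{\beta_u}(1,u)\xrightarrow{\rho}(u,1)\xrightarrow{\beta_w}(u,w)\xrightarrow{\rho}(w,u^{-1})\xrightarrow{\beta_u}(w,1)\xrightarrow{\rho}(1,w^{-1})\xrightarrow{\beta_w}(1,1)$$
adds $\bar w\star\bar u+\bar u\star\bar w=\langle\bar u,\bar w\rangle$ to the defect. If $a=b$, the sequence
$$(1,1)\xrightarrow{\beta_u}(1,u)\xrightarrow{\rho}(u,1)\xrightarrow{\theta}(u,u^{-1})\xrightarrow{\beta_u}(u,1)\xrightarrow{\rho}(1,u^{-1})\xrightarrow{\beta_u}(1,1)$$
adds $\bar u\star\bar u$. We can also add the negatives of these elements, since $-\langle\bar u,\bar w\rangle=\langle-\bar u,\bar w\rangle$ and $-(\bar u\star\bar u)=\bar u\star\bar u+\langle-\bar u,\bar u\rangle$. The claim now follows from Lemma~\ref{L:D}.

We may thus assume $\delta(\psi)=0$. Apply Lemma~\ref{L:slide} with $a=b=k$ and $w=\psi(y_g)^{-1}$. Since $2k-1\geq k+1$, we obtain $\psi(y_i)\in\gamma_{k+1}$ for all $i\leq g$. Now $\psi\bmod\gamma_{k+1}$ factors through $E$, and sends $(x_1,\dots,x_g)$ to $(t_1z_1,\dots,t_nz_n,z_g)$ with $z_i\in\gamma_k/\gamma_{k+1}$. The first $n$ entries of any such tuple generate the nilpotent group $F/\gamma_{k+1}$, so Nielsen moves can give the last entry any value. For each $i\leq n$ in turn, set it to $z_i^{-1}$ and multiply the $i$th entry by it. Finally set it to $1$. By (F2), these moves are induced by $\Gamma$.
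\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:orbit}]
Let $\phi\in\cN(Q)$. By (F2) and (F4), it suffices to move $\phi$ into $\cH(Q)$.

For each $p$ dividing $|Q|$, the space $\phi^*H^1(Q,\F_p)$ is isotropic of dimension at most $n$. By Witt's theorem and (F1), we may assume that all of these spaces vanish on $x_g,y_1,\dots,y_g$. These generators then map into $\Phi(Q)$, so $\phi(x_1),\dots,\phi(x_n)$ generate $Q$. Write $Q=F/R$ via $t_i\mapsto\phi(x_i)$, and choose a lift $\psi\colon\pi\to F$ of $\phi$ with $\psi(x_i)=t_i$ for $i\leq n$. Choose $s\geq1$ with $\gamma_{s+1}\subset R$.

Let $R_1=R$ and $R_{j+1}=[R_j,F]$. By \eqref{E:Hopf}, we have $\psi(W)\in R_2$. Suppose that $\psi(W)\in R_{j+1}$. The commutator map $R_j\times F\to R_{j+1}/R_{j+2}$ is bimultiplicative, with central values. So $\psi(W)\equiv\prod_{i\leq n}[r_i,t_i]\bmod R_{j+2}$ for some $r_i\in R_j$. Replacing $\psi(y_i)$ by $r_i\psi(y_i)$ multiplies $\psi(y_ix_i^{-1}y_i^{-1})$ by $[r_i,t_i]^{-1}$ modulo $R_{j+2}$. The new lift therefore has $\psi(W)\in R_{j+2}$. Since $R_j\subset\gamma_j$, after finitely many steps we have $\psi(W)\in\gamma_{s+2}$.

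The coordinates of $\psi\bmod\gamma_2$ are $n$ elements of $H^1(\Sigma,\Z)$. They form a basis of a direct summand, because $\psi$ is surjective. They are pairwise orthogonal, because $\psi(W)\in\gamma_3$. So they extend to a symplectic basis, and by (F1) we may assume $\psi\equiv\psi_0\bmod\gamma_2$. The action of $\Gamma$ does not change $\psi(W)$. We may thus apply Proposition~\ref{P:step} for $k=2,\dots,s$, and we obtain $\psi\equiv\psi_0\bmod\gamma_{s+1}$. Then $\phi\in\cH(Q)$.
\end{proof}

We will need a small extension to groups with $g$ generators. Call a finite nilpotent group \emph{admissible} if each Sylow subgroup $Q_p$ either has $d(Q_p)<g$, or has $d(Q_p)=g$ and a direct factor $\Z/p$.

\begin{corollary}\label{C:adm}
If $Q$ is admissible, then $\Gamma$ is transitive on $\cN(Q)$.
\end{corollary}

\begin{proof}
Write $Q=Q'\times\Z/m$, where $m$ is squarefree, $d(Q')\leq n$, and $d(Q'_p)=n$ for $p\mid m$. Fix generators $q_1,\dots,q_n$ of $Q'$, and let $(\phi',\chi)\in\cN(Q)$. By Theorem~\ref{T:orbit}, we may assume that $\phi'$ sends $x_i$ to $q_i$ for $i\leq n$ and kills the other generators.

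For $p\mid m$, the class $\chi\bmod p$ is orthogonal to $\phi'^*H^1(Q',\F_p)$ and does not lie in it. Hence $\chi(y_i)=0$ for $i\leq n$, and $\chi(x_g),\chi(y_g)$ generate $\Z/m$. The moves $\rho$ and $\theta$ fix $\phi'$, and act on $(\chi(x_g),\chi(y_g))$ by generators of $\SL_2(\Z)$. So we can make this pair $(1,0)$. The surjection now factors through $E$. By (F2), the moves $x_i\mapsto x_ix_g$ let us arrange that $\chi(x_i)=0$ for $i\leq n$. This determines $(\phi',\chi)$.
\end{proof}

\section{Calculation of the moments}\label{S:moments}

In view of \eqref{E:orbits}, it remains to count the null surjections.

\begin{lemma}\label{L:count}
If $Q$ is a finite $p$-group with $d=d(Q)\leq g$, then
$$|\cN(Q)|=\frac{|Q|^{2g}}{\kappa(Q)}\prod_{j=g-d+1}^g(1-p^{-2j}).$$
\end{lemma}

\begin{proof}
Write $Q=F/R$, where now $F$ is free pro-$p$ of rank $d$ and $R\subset\Phi=\Phi(F)$. Let $\psi\colon\pi\to F$ be Haar random. By \eqref{E:Hopf}, $|\cN(Q)|/|Q|^{2g}$ is the probability that $\bar\psi=\psi\bmod\Phi$ is surjective and $\psi(W)\in[R,F]$.

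Fix a surjective $\bar\psi$. We claim that $\psi(W)$ is then Haar distributed on a coset of $[\Phi,F]$. For $j\geq2$, let $P_j=P_j(F)$ and $C_j=[P_j,F]$, so $C_2=[\Phi,F]$. The group $C_j/C_{j+1}$ is central in $F/C_{j+1}$. The commutator induces a bilinear map $F/\Phi\times P_j/P_{j+1}\to C_j/C_{j+1}$ whose values generate the target. Multiply $\psi(x_i')$ and $\psi(y_i')$ by elements $r_i,s_i\in P_j\subset\Phi$. This multiplies $\psi(W)$ by
$$\prod_{i=1}^g[\psi(x_i'),s_i]\,[r_i,\psi(y_i')]\pmod{C_{j+1}}.$$
This factor depends only on $\bar\psi$ and the $r_i,s_i$. It takes every value in $C_j/C_{j+1}$, because $\bar\psi$ is surjective. So the conditional law of $\psi(W)\bmod C_{j+1}$ is invariant under $C_j/C_{j+1}$. The claim follows by induction on $j$, since $\bigcap_jC_j=1$.

We have $[F,F]/[\Phi,F]\simeq\wedge^2\F_p^d$. The coset above is trivial exactly when the $d$ coordinates of $\bar\psi$ are pairwise orthogonal in $H^1(\Sigma,\F_p)$. The probability that they are linearly independent and pairwise orthogonal is
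$$p^{-2gd}\prod_{i=0}^{d-1}(p^{2g-i}-p^i)=p^{-\binom d2}\prod_{j=g-d+1}^g(1-p^{-2j}).$$
Finally, $[R,F]$ has index $\kappa(Q)p^{-\binom d2}$ in $[\Phi,F]$ by \eqref{E:Hopf}, and the lemma follows.
\end{proof}

\begin{proposition}\label{P:moments}
If $Q=\prod_pQ_p$ is admissible, then
$$\E_g|\Sur(\pi_1(M),Q)|=\prod_p\kappa(Q_p)\,a_{p,g}(d(Q_p)).$$
\end{proposition}

\begin{proof}
By \eqref{E:orbits} and Corollary~\ref{C:adm}, the moment is $|\cH(Q)|^2/|\cN(Q)|$. Both counts are multiplicative over Sylow subgroups. For a $p$-group $Q$ with $d=d(Q)\leq g$, we have $|\cH(Q)|=|Q|^g\prod_{j=g-d+1}^g(1-p^{-j})$. So Lemma~\ref{L:count} gives
\begin{equation}\label{E:ratio}
|\cH(Q)|^2/|\cN(Q)|=\kappa(Q)\,a_{p,g}(d).\qedhere
\end{equation}
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

Proposition~\ref{P:moments} contains (Moments), so we turn to (Distribution).

Let $Q$ be a $p$-group of $p$-class at most $c$, with $d=d(Q)$. Write $Q=F/R$ with $F$ free pro-$p$ of rank $d$. Then $H^2(Q,\F_p)=\Hom(R/R^p[R,F],\F_p)$, and $U_c(Q)$ is the subspace vanishing on $P_{c+1}(F)$. For a subspace $U\subset U_c(Q)$, let $Q_U$ be the quotient of $F$ by the common kernel of the elements of $U$. It is a central extension of $Q$ by the dual space $U^\vee$. It has $p$-class at most $c$, and $U^\vee\subset\Phi(Q_U)$.

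The following is the M\"obius inversion formula of \cite[Lemma 4.1]{SWmom}, made explicit for groups of bounded $p$-class.

\begin{lemma}\label{L:inv}
For every finitely generated pro-$p$ group $G$, we have
$$|\Aut(Q)|\cdot\mathbf 1_{G/P_{c+1}(G)\simeq Q}=\sum_{U\subset U_c(Q)}\ \sum_{k\geq0}\frac{(-1)^{s+k}p^{\binom s2+\binom k2}}{p^{(s+k)d}\,|\GL_k(\F_p)|}\,\bigl|\Sur(G,Q_U\times(\Z/p)^k)\bigr|,$$
where $s=\dim U$.
\end{lemma}

\begin{proof}
Fix a surjection $\phi\colon G\to Q$. Let $e=d(G)-d$, and let $V$ be the kernel of $\phi^*$ on $U_c(Q)$. The map $G/P_{c+1}(G)\to Q$ fails to be injective exactly when $\phi$ lifts to a surjection onto a central extension of $Q$ by $\Z/p$ of $p$-class at most $c$. This happens for the split extension if and only if $e>0$. It happens for some non-split extension if and only if $V\neq0$. So the left side counts the $\phi$ with $e=0$ and $V=0$.

The map $\phi$ lifts to $Q_U$ if and only if $U\subset V$. In that case it has $p^{s(d+e)}$ lifts, all surjective. A lift and a map $G\to(\Z/p)^k$ are jointly surjective if and only if the $k$ coordinates of the latter are independent modulo $\phi^*H^1(Q,\F_p)$. There are $p^{kd}|\GL_k(\F_p)|\binom ek_p$ such maps, where $\binom ek_p$ is the number of $k$-dimensional subspaces of $\F_p^e$. So $\phi$ contributes
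$$\Bigl(\sum_{U\subset V}(-1)^sp^{\binom s2+se}\Bigr)\Bigl(\sum_k(-1)^kp^{\binom k2}\binom ek_p\Bigr)$$
to the right side. The $q$-binomial theorem gives
\begin{equation}\label{E:qbin}
\sum_k(-1)^kp^{\binom k2}\binom ek_p=\mathbf 1_{e=0}.
\end{equation}
So the second factor is $\mathbf 1_{e=0}$, and when $e=0$ the first factor is $\mathbf 1_{V=0}$.
\end{proof}

We next evaluate the sum over $U$. This is the central case of the spectral sequence calculation in \cite[Section 7]{SW3}.

\begin{lemma}\label{L:weight}
With $s=\dim U$, we have $\sum_{U\subset U_c(Q)}(-1)^sp^{\binom s2-sd}\kappa(Q_U)=|\Aut(Q)|\,w_c(Q)$.
\end{lemma}

\begin{proof}
Put $A=U^\vee$, and consider the homology spectral sequence of $1\to A\to Q_U\to Q\to1$. The image of $H_2(A)=\wedge^2A$ in $H_2(Q_U)$ is the image of the composite $A\otimes A\to H_1(Q_U)\otimes A\to H_2(Q_U)$. The first map is zero, since $A\subset\Phi(Q_U)$ and $pA=0$. So $E^\infty_{0,2}=0$. The term $E^\infty_{2,0}$ is the kernel of $H_2(Q)\to A$, and this map has image $A\cap[Q_U,Q_U]$. The term $E^\infty_{1,1}$ is the cokernel of the map $H_3(Q)\to H_1(Q,A)$ given, up to sign, by cap product with the extension class.

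Since $|[Q_U,Q_U]|=|[Q,Q]|\,|A\cap[Q_U,Q_U]|$ and $|H_1(Q,A)|=p^{sd}$, we obtain
$$\kappa(Q_U)=\kappa(Q)\,|E^\infty_{1,1}|=\kappa(Q)\,p^{sd}\,\frac{\#\{\tau\in H_3(Q):\alpha\cap\tau=0\text{ for all }\alpha\in U\}}{|H_3(Q)|}.$$
Substitute this into the sum and sum over $U$ first. By \eqref{E:qbin}, a class $\tau$ contributes $\kappa(Q)/|H_3(Q)|$ if it is $c$-nondegenerate, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
First let $S=\{p\}$ and $Q=Q_p$, so $d<g$. Apply Lemma~\ref{L:inv} to $G_p$ and take expectations. Put $h=g-d$. The terms with $k>h$ vanish, because $d(G_p)\leq g$. For $k\leq h$, the group $Q_U\times(\Z/p)^k$ has $d+k$ generators. It is admissible, since $d+k=g$ forces $k\geq1$. The K\"unneth formula gives $\kappa(Q_U\times(\Z/p)^k)=\kappa(Q_U)p^{kd+\binom k2}$, and we have $a_{p,g}(d+k)=a_{p,g}(d)a_{p,h}(k)$. So Proposition~\ref{P:moments} and Lemma~\ref{L:weight} give
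\begin{equation}\label{E:almost}
\P_g(G_{p,c}\simeq Q)=w_c(Q)\,a_{p,g}(d)\sum_{k=0}^h(-1)^kp^{\binom k2}\,\frac{p^{\binom k2}a_{p,h}(k)}{|\GL_k(\F_p)|}.
\end{equation}

Consider a fixed Lagrangian and a uniform random Lagrangian in $\F_p^{2h}$. By Witt's theorem, the expected number of linearly independent $k$-tuples in their intersection is
$$\prod_{i=0}^{k-1}\frac{(p^h-p^i)^2}{p^{2h-i}-p^i}=p^{\binom k2}a_{p,h}(k).$$
By \eqref{E:qbin}, the sum in \eqref{E:almost} is therefore the probability that the two are transverse. There are $\prod_{j=1}^h(p^j+1)$ Lagrangians, of which $p^{h(h+1)/2}$ are transverse to a given one. So the sum is $\prod_{j=1}^h(1+p^{-j})^{-1}$, and its product with $a_{p,g}(d)$ is $b_{p,g}(d)$.

For general $S$, multiply the identities of Lemma~\ref{L:inv} over $p\in S$ before taking expectations. Every nonzero term is a moment of an admissible group. By Proposition~\ref{P:moments} these moments are multiplicative, so the sum factors over $p$.
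\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:intro}]
Take $c=1$ and $Q=(\Z/p)^d$ in Theorem~\ref{T:main}. Then $U_1(Q)=0$, and for $d<g$ we get
\begin{equation}\label{E:rank}
\P_g(d(G_p)=d)=b_{p,g}(d)\prod_{i=1}^d(p^i-1)^{-1}.
\end{equation}
So for $Q$ of $p$-class at most $c$ with $d(Q)=d$, the conditional probability that $G_{p,c}\simeq Q$ is $w_c(Q)\prod_{i=1}^d(p^i-1)$. These numbers determine the conditional law, and they do not involve $g$.
\end{proof}

\section{Examples and applications}\label{S:ex}

\subsection{Convergence in total variation}

\begin{proof}[Proof of Corollary~\ref{C:TV}]
Let $\nu_{p,d}$ be the conditional law in Theorem~\ref{T:intro}, and let
$$m_p(d)=\prod_{j\geq1}(1+p^{-j})^{-1}\prod_{i=1}^d(p^i-1)^{-1}.$$
Euler's identity gives $\sum_dm_p(d)=1$. Since $(p^d-1)m_p(d)=m_p(d-1)$ for $d\geq 1$, we also have $\sum_dp^dm_p(d)=2$. Let $\mu$ be the product over all $p$ of the probability measures $\sum_dm_p(d)\nu_{p,d}$.

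By \eqref{E:rank}, we have $\P_g(d(G_p)=d)\geq(1-p^{d-g})m_p(d)$ for $d<g$. So by Theorem~\ref{T:main}, for every finite set $S$ of primes, the $S$-marginals of $\mu_g$ and $\mu$ both dominate the measure
$$\prod_{p\in S}\ \sum_{d<g}(1-p^{d-g})\,m_p(d)\,\nu_{p,d}.$$
The factor at $p$ has mass at least $\sum_{d\geq0}(1-p^{d-g})m_p(d)=1-2p^{-g}$. Hence
$$|\mu_g(A)-\mu(A)|\leq2\sum_pp^{-g}\leq 8\cdot2^{-g}\sum_pp^{-2}<4\cdot2^{-g}$$
for every event $A$ depending on finitely many primes. These events form an algebra that generates the $\sigma$-algebra, so the bound holds for all $A$. In particular, $\mu=\mu_\infty$.

For the lower bound, let $A$ be the event $G_2=1$. Then $\mu_g(A)-\mu_\infty(A)=m_2(0)\bigl(\prod_{j>g}(1+2^{-j})-1\bigr)\geq m_2(0)2^{-g}$, and $m_2(0)=0.419\ldots$.
\end{proof}

\subsection{Manifolds of small Heegaard genus}

\begin{proof}[Proof of Corollary~\ref{C:genus}]
For $p\in S$, let $\phi\colon\pi_1(N)\to Q=G_{p,c}(N)$ be the quotient map, and let $\tau=\phi_*[N]$. Let $\alpha\in U_c(Q)$ be nonzero. Then $\phi^*\alpha\neq0$, since otherwise $\pi_1(N)$ would have a larger quotient of $p$-class at most $c$. The map $H^2(\pi_1(N),\F_p)\to H^2(N,\F_p)$ is injective. So by Poincar\'e duality, $\phi^*\alpha\cap[N]$ is nonzero in $H_1(N,\F_p)=H_1(Q,\F_p)$. Thus $\tau$ is $c$-nondegenerate, and $w_c(Q)>0$.

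By Theorem~\ref{T:main}, the event that $G_{p,c}(M)\simeq G_{p,c}(N)$ for all $p\in S$ has positive limiting probability. By \cite[Theorem 2]{LMW}, the probability that $M$ is hyperbolic of Heegaard genus exactly $g$ tends to $1$. Some $M$ therefore has both properties.
\end{proof}

\begin{example}
Let $Q_8$ be the quaternion group. We have $G_2\simeq Q_8$ if and only if $G_{2,3}\simeq Q_8$. Here $\kappa(Q_8)=2$, $|\Aut(Q_8)|=24$, and $H_3(Q_8)=\Z/8$ is generated by the class of $S^3/Q_8$. The $3$-nondegenerate classes are the odd ones, so $w_3(Q_8)=1/24$. For $g\geq3$ we get
$$\P_g(G_2\simeq Q_8)=\frac{(1-2^{-g})(1-2^{1-g})}{24\prod_{j=1}^g(1+2^{-j})}.$$
In genus $3$ this is $7/540$.
\end{example}

\subsection{Two generators in genus two}

We end by showing that the hypothesis of Theorem~\ref{T:main} is needed.

\begin{proposition}\label{P:genus2}
Let $g=2$ and let $p$ be odd. There is a $p$-group $Q$ with $d(Q)=2$ and
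$$\E_2|\Sur(\pi_1(M),Q)|>\kappa(Q)\,a_{p,2}(2).$$
Moreover, the formula (Distribution) fails for some $c$ and some $p$-group with two generators.
\end{proposition}

\begin{proof}
Here let $F$ be free on $t_1,t_2$, with associated graded Lie ring $L$. The ranks of $L_8$ and $L_9$ are $30$ and $56$. So there are $z_1,z_2\in\gamma_8(F)$, not both in $\gamma_9(F)$, with $[t_1,z_1][t_2,z_2]\in\gamma_{10}(F)$. The group $F/\gamma_9(F)$ is residually a finite $p$-group. Let $Q$ be its largest quotient of $p$-class at most $c$, with $c$ so large that some $z_i$ survives. Any two surjections $F\to Q$ differ by an automorphism of $Q$. The map $x_i\mapsto t_i$, $y_i\mapsto z_i$ sends $W$ into $\gamma_{10}(F)$. By \eqref{E:Hopf}, it defines an element $\phi\in\cN(Q)$.

Let $\iota\in\Gamma$ lift the hyperelliptic involution. This involution is central in the mapping class group of $\Sigma$, acts by $-1$ on homology, and extends over the handlebody. Consider the property that $\phi'\iota=\alpha\phi'$ for some $\alpha\in\Aut(Q)$. It is constant on $\Gamma$-orbits of surjections $\phi'$, and it holds on $\cH(Q)$.

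Suppose it holds for $\phi$. Then $\alpha$ acts by $-1$ on $H_1(Q)$, so it acts trivially on the central subgroup $\gamma_8(Q)$. Thus $\phi\iota(y_i)=\phi(y_i)$. On the other hand, $\iota(y_i)$ is a product of conjugates of $y_1^{\pm1},y_2^{\pm1}$ that is homologous to $y_i^{-1}$, so $\phi\iota(y_i)=\phi(y_i)^{-1}$. As $p$ is odd, both $\phi(y_i)$ are trivial, a contradiction.

So the orbit of $\phi$ misses $\cH(Q)$. By the Cauchy--Schwarz inequality, the sum \eqref{E:orbits} is strictly greater than $|\cH(Q)|^2/|\cN(Q)|$. The first claim follows from \eqref{E:ratio}.

For the second claim, consider the finitely many groups of $p$-class at most $c$ with at most two generators. Lemma~\ref{L:inv} expresses their probabilities in terms of their moments by a linear map. This map is triangular with nonzero diagonal, and so it is injective. The calculation in the proof of Theorem~\ref{T:main} shows that it sends the right side of (Moments) to the right side of (Distribution). So if (Distribution) held for all of these groups, then (Moments) would hold for $Q$.
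\end{proof}

\end{document}
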